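\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\In}{\mathrm{In}}

\begin{document}
\title{Large deviations of generalized percolation in random directed networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to leading exponential order, the probability distribution of the sizes of the giant in-, out- and strongly connected components of random networks with prescribed degrees, two point correlations, and both directed and bidirectional edges. Correlations are resolved into finitely many classes, and the degrees need only a finite mean. Under explicit nondegeneracy conditions, the rate function is the minimum of an entropy over nested solutions of the reachability equations. In the percolated phase it vanishes only at the solution of the generating function equations of Bogu\~n\'a and Serrano, which are thereby proved with an exponentially small probability of error. For uncorrelated purely directed networks, the probability of having no giant strongly connected component reduces to an optimization over a monotone curve, which we solve in closed form in an example.
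\end{abstract}

\maketitle

\section{Introduction}

Many systems that carry information, goods or infections are directed networks, and their function depends on which vertices can reach which. On a large scale this is summarized by the bow tie: a giant strongly connected component, together with the vertices upstream and downstream of it \cite{Broder}. Percolation theory predicts the typical sizes of these components in a random network with given local statistics. When the random network serves as a null model, one also needs to know how unlikely every other outcome is.

The typical sizes were found for uncorrelated undirected networks in Ref.~\cite{MR} and for purely directed ones in Refs.~\cite{NSW,DMS}. Bogu\~n\'a and Serrano \cite{BS} obtained the equations that include bidirectional edges and two point correlations. Related generating function methods treat epidemics \cite{Meyers}, motifs \cite{Allard} and edge reversal \cite{BS26}. Laws of large numbers have been proved for uncorrelated purely directed networks with finite second moments \cite{CF,CP}, for digraphs with independent edges \cite{BGJ}, and for undirected multipartite networks \cite{GM,Maitra}. Reference~\cite{HP} gives a general criterion for the local prediction to be correct.

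Atypical sizes have been studied mainly in undirected networks. Their rate functions are known for Erd\H{o}s--R\'enyi graphs \cite{OConnell} and for inhomogeneous random graphs \cite{AKLP}. For prescribed degrees without correlations, Bollob\'as and Riordan proved exponential concentration \cite{BR}, and Bhamidi {\it et al.} computed the cost of a component with a given composition \cite{BBDW}. Potts model and message passing calculations are also available \cite{Bradde,Bianconi}. On the directed side, the probability that an Erd\H{o}s--R\'enyi digraph is acyclic follows from exact generating functions \cite{Dovgal}, and acyclic networks with given degrees have been studied when the order of the vertices is fixed \cite{KN}.

The directed problem has a difficulty of its own. An undirected network is a disjoint union of its components, so the counting factorizes. Strongly connected components are instead joined by an extensive number of edges, subject to the global constraint that these close no cycle. Rewiring two edges can merge a macroscopic number of components. In this paper we overcome this difficulty and obtain the joint rate function of the three giant components in the setting of Ref.~\cite{BS}. The equations of that work locate its zero. To our knowledge, this rate function has not been published for directed networks with prescribed degrees, even without correlations or bidirectional edges.

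Section II defines the ensemble and recalls the typical sizes. Section III states and proves the general result. Section IV treats uncorrelated purely directed networks, for which the absence of a giant component leads to a limit shape problem. Section V solves that problem for a family of networks, and Section VI summarizes the results and their limits.

\section{Percolation in correlated directed networks}

Each of $N$ vertices has $k_i$ incoming, $k_o$ outgoing and $k_b$ bidirectional stubs, with total degree $k$, and belongs to one of finitely many groups $g$. Its type is $t=(g,k_i,k_o,k_b)$. A network is a pairing of the distinguishable stubs, outgoing with incoming and bidirectional with bidirectional. Loops and multiple edges are allowed. The partner of a stub $h$ is $\bar h$. The {\it color} $c=(g,g',\kappa)$ of $h$ lists the group of its vertex, the group at the other end, and its kind $\kappa\in\{i,o,b\}$. The partner then has color $\bar c=(g',g,\bar\kappa)$.

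We prescribe the number $N_t$ of vertices of each type and the number $m_c=m_{\bar c}$ of stubs of each color, and give equal weight to the $\Omega_N>0$ compatible networks. We assume throughout that
\begin{equation}
\frac{N_t}{N}\to P(t),\quad \frac{m_c}{N}\to\mu_c,\quad
\sum_t \frac{kN_t}{N}\to\langle k\rangle<\infty ,
\label{limits}
\end{equation}
where $P$ is a probability distribution and brackets are averages over it. It follows that, for large $N$, any $\epsilon N$ vertices carry at most $\epsilon'N$ stubs, with $\epsilon'\to0$ as $\epsilon\to0$. Types with $P(t)>0$ and colors with $\mu_c>0$ are called {\it present}.

The transition probabilities are $\pi_{(g,g',\kappa)}=\mu_{(g,g',\kappa)}/\sum_{g''}\mu_{(g,g'',\kappa)}$. For bounded degrees we may take one group for each degree ${\bf k}$. The $\pi$ are then the arbitrary functions $P_\kappa({\bf k}'|{\bf k})$ of Ref.~\cite{BS}, and $\mu_c=\mu_{\bar c}$ is detailed balance. Unbounded degrees, including scale-free ones, are covered when correlations are absent or are resolved into finitely many bins.

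We use the following terms.
\begin{itemize}
\item Outgoing and bidirectional stubs are {\it exits}. Incoming and bidirectional stubs are {\it entries}.
\item A {\it walk} is a sequence of exits in which $h$ is followed by an exit $h'\ne\bar h$ of the vertex of $\bar h$. A {\it cycle} is a closed walk without repeated vertices.
\item A strongly connected component (SCC) is a maximal set of mutually reachable vertices.
\item $S$ is the fraction of vertices in the largest SCC, with ties broken by any rule. The fractions that reach it and that are reached from it are $S_{in}$ and $S_{out}$. We write ${\bf S}=(S_{in},S_{out},S)$.
\end{itemize}

The theory of Ref.~\cite{BS} replaces the network by a tree. The root has type distribution $P$, and its stubs are colored independently according to $\pi$. A stub of color $(g,g',\kappa)$ leads to a vertex of group $g'$, drawn with weight $k_{\bar\kappa}P(t)$, whose other stubs are colored in the same way. The prediction ${\bf s}^*=(s^*_{in},s^*_{out},s^*)$ consists of the probabilities that the root reaches infinitely many vertices, is reached from infinitely many, or both. For example, $s^*_{in}=1-\langle u_{go}^{k_o}u_{gb}^{k_b}\rangle$, where $u$ is the smallest nonnegative solution of
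\begin{equation}
u_{g\kappa}=\sum_{g'}\pi_{(g,g',\kappa)}
\frac{\langle k_{\bar\kappa}\,u_{g'o}^{k_o}\,u_{g'b}^{k_b-\delta_{\kappa b}}\rangle_{g'}}{\langle k_{\bar\kappa}\rangle_{g'}}
\label{BSeq}
\end{equation}
for $\kappa=o,b$, with averages taken within group $g'$.

For present exit colors, let $A_{cc'}$ be the mean number of exits of color $c'$ that follow an exit of color $c$ in this tree. A color is {\it recurrent} if it lies on a closed chain of positive entries of $A$. Let $\Lambda$ be the largest eigenvalue of $A$ on the recurrent colors, which may be infinite. The predicted threshold is $\Lambda=1$. The matrix for backward walks is $\mu_cA_{cc'}/\mu_{c'}$, read from $c'$ to $c$, and has the same $\Lambda$.

Some of our statements need one or both of two nondegeneracy conditions.
\begin{itemize}
\item[(A)] Recurrent colors exist, and $A$ is irreducible on them.
\item[(B)] Some finite network made of present types and colors contains two cycles, each using every recurrent color, such that the first reaches the second but the second does not reach the first.
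\end{itemize}
Condition (B) excludes cases, such as undirected networks, in which the three sizes are forced to coincide. Given (A), it holds for instance if all colors allowed by the present types are present, vertices of degree one occur for each kind of stub in use, and some present type has $k_i,k_o\ge2$. One takes two cycles through vertices of the latter type, joins them by a directed edge, and attaches a vertex of degree one to every remaining stub.

\section{Large deviations of the giant components}

\subsection{Stratified networks and the rate function}

We describe an atypical network by labels that record reachability. Such messages were used as fluctuating variables by Bianconi for undirected networks \cite{Bianconi}. Here we need several nested levels of them.

A {\it stratification} of depth $M$ gives bits $x_j(h),y_j(h)$, $1\le j\le M$, to each stub, and an {\it address} of bits $(X_1,Y_1,\dots,X_M,Y_M)$ to each vertex. Vertices with a common address form a {\it cell}. An edge is {\it active} at level $j$ if the addresses of its ends agree in their first $j-1$ pairs. The bit $x_j$ vanishes except on exits of active edges, and $y_j$ vanishes except on entries of active edges. The reachability equations at a vertex $v$ are
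\begin{equation}
X_j(v)=\max_{h\in v}x_j(h),\qquad
x_j(\bar h)=\max_{h'\in v,\,h'\ne h}x_j(h'),
\label{rules}
\end{equation}
the second for every entry $h$ of $v$ on an active edge, together with the same equations for $Y_j,y_j$ with exits in place of entries. An empty maximum is zero. A vertex at which an equation fails is a {\it defect}.

Two properties will be used. First, any set $W$ of {\it seeds} generates a level: put $x_j(h)=1$ if an active walk starting with $h$ arrives at $W$, and $X_j(v)=1$ if $v$ belongs to $W$ or reaches it through active edges. This can create defects only in $W$. The bits $y_j,Y_j$ are generated in the same way by backward walks.

Second, suppose that there are no defects and that an active exit $h$ leads from $u$ to $v$. If $X_j(v)=1$, some exit $h'$ of $v$ has $x_j(h')=1$. Equation~(\ref{rules}), applied at $v$ if $h'\ne\bar h$ and at $u$ if $h'=\bar h$, gives $X_j(u)=1$. With the mirror argument,
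\begin{equation}
X_j(u)\ge X_j(v),\qquad Y_j(u)\le Y_j(v).
\label{mono}
\end{equation}
By induction on $j$, every SCC then lies within one cell.

The {\it label} $\alpha$ of a stub lists its color $c(\alpha)$, its bits, the bits of its partner, and the addresses of both ends. It determines the label $\bar\alpha$ of the partner. The {\it state} $\sigma$ of a vertex lists its type, its address and the labels of its stubs, so it determines whether the vertex is a defect. A {\it profile} is a distribution $\rho(\sigma)$ with type marginal $P$ whose mean numbers $\nu_\alpha$ of stubs per vertex satisfy
\begin{equation}
\nu_\alpha=\nu_{\bar\alpha},\qquad \sum_{\alpha:\,c(\alpha)=c}\nu_\alpha=\mu_c .
\end{equation}
It is {\it consistent} if it gives no weight to defects. Its cost is
\begin{equation}
\Phi(\rho)=\sum_\sigma\rho(\sigma)\ln\frac{\rho(\sigma)}{\rho_0(\sigma)}
-\frac12\sum_\alpha\nu_\alpha\ln\frac{\nu_\alpha}{\mu_{c(\alpha)}},
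\label{Phi}
\end{equation}
where $\rho_0(\sigma)=P(t)\prod_{h\in\sigma}\pi_{c(h)}$.

This is a difference of entropies of colored configuration models, as in Ref.~\cite{BC}. If $n_\sigma$ vertices have state $\sigma$, the states can be placed in $\prod_tN_t!/\prod_\sigma n_\sigma!$ ways. With $m_\alpha$ stubs of label $\alpha$, the number of pairings is $\prod_\alpha(m_\alpha/e)^{m_\alpha/2}$ up to powers of $N$. Likewise, $\Omega_N=e^{o(N)}\prod_c\pi_c^{-N\mu_c}(m_c/e)^{m_c/2}$. So if $n_\sigma/N\to\rho(\sigma)$, the number of stratified networks with these counts is
\begin{equation}
\Omega_N\,e^{-N\Phi(\rho)+o(N)} .
\label{count}
\end{equation}
Large degrees do not affect this estimate. By Eq.~(\ref{limits}), the vertices with $k>K$ have at most $e^{\epsilon_KN}$ joint states, with $\epsilon_K\to0$. For the same reason, there are only $e^{o(N)}$ vectors $(n_\sigma)$ at a fixed depth, and every sequence of them has a subsequence along which $n_\sigma/N$ tends to a profile.

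Given the states, the stubs internal to a cell $C$ can be paired uniformly and independently of all others. The cell is then a correlated random network in its own right, and its analogue of $s^*_{in}$ is
\begin{eqnarray}
\Gamma_C(\rho)&=&\sum_{\sigma\in C}\rho(\sigma)\Big[1-\prod_{h\in\sigma}q_{\alpha(h)}\Big],\label{Gamma}\\
q_\alpha&=&\sum_{\sigma\in C}\frac{\rho(\sigma)}{\nu_\alpha}\sum_{h\in\sigma:\,\alpha(h)=\bar\alpha}\ \prod_{h'\ne h}q_{\alpha(h')} .\nonumber
\end{eqnarray}
Here the products run over internal exits, only labels with $\nu_\alpha>0$ appear, and $q$ is the smallest nonnegative solution.

Exposing a bounded number of edges from one or two random vertices produces independent copies of the corresponding tree, up to an error $o(1)$. Hence the density of vertices of $C$ that reach at least $R$ vertices within $C$ converges in probability, and its limit decreases to $\Gamma_C$ as $R\to\infty$. Write $\In(W)$ for the set of vertices that reach $W$ within $C$. With probability tending to one:
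\begin{itemize}
\item[(L1)] No SCC of $C$ has more than $(\Gamma_C+o(1))N$ vertices.
\item[(L2)] If $r/N\to0$ slowly enough, some $W\subset C$ with $|W|\le r$ has $|\In(W)|\ge(\Gamma_C-o(1))N$.
\end{itemize}
For (L2), note that $\delta N$ random vertices miss a given set of $R$ vertices with probability at most $(1-\delta)^R$. Let $R\to\infty$ and then $\delta\to0$.

We can now state the result. For $s>0$, let ${\cal R}(s)$ be the set of consistent profiles of depth at most $1+2\lceil3/s\rceil$ such that
\begin{equation}
\Gamma_C(\rho)\le s\quad\mbox{for every cell }C .
\label{constraint}
\end{equation}
Let ${\bf s}(\rho)$ list the $\rho$-probabilities of $X_1=1$, of $Y_1=1$, and of both. For ${\bf s}=(s_{in},s_{out},s)$ define
\begin{eqnarray}
J({\bf s})&=&\inf\{\Phi(\rho):\rho\in{\cal R}(s),\ {\bf s}(\rho)={\bf s}\},\label{J}\\
I_\le(s)&=&\inf\{\Phi(\rho):\rho\in{\cal R}(s)\},
\end{eqnarray}
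with $\inf\emptyset=\infty$. Put $I(s)=\inf_{s_{in},s_{out}}J({\bf s})$ and $I(0)=\lim_{s\to0}I_\le(s)$.

{\it For every $s>0$,}
\begin{equation}
\lim_{N\to\infty}\frac1N\ln\Prob(S\le s)=-I_\le(s).
\label{main1}
\end{equation}
{\it Under condition (A), for every $s\in[0,1]$,}
\begin{equation}
\lim_{\epsilon\to0}\lim_{N\to\infty}\frac1N\ln\Prob(|S-s|<\epsilon)=-I(s).
\label{main2}
\end{equation}
{\it Under conditions (A) and (B), whenever $s>0$,}
\begin{equation}
\lim_{\epsilon\to0}\lim_{N\to\infty}\frac1N\ln\Prob(|{\bf S}-{\bf s}|<\epsilon)=-J({\bf s}).
\label{main3}
\end{equation}
In the last two equations the inner limit may be taken as either the upper or the lower limit. The case $s=0$ of Eq.~(\ref{main2}) follows from Eq.~(\ref{main1}), so we assume $s>0$ in the proofs.

For bounded degrees, Eq.~(\ref{J}) is a finite-dimensional optimization. For $s\ge1/2$, the proof below shows that depth one suffices, and Eq.~(\ref{constraint}) is then automatic. As a check, consider undirected $k$-regular networks and the profile whose bits are all one on a fraction $s$ of the vertices and zero elsewhere. Its cost is $(1-k/2)[s\ln s+(1-s)\ln(1-s)]$, the rate found in Ref.~\cite{BBDW}.

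\subsection{Upper bound}

The upper bounds use neither (A) nor (B). Suppose that the left side of Eq.~(\ref{main3}), with the upper limit, equals $-\phi>-\infty$. Along a subsequence there are then $\Omega_Ne^{-N\phi-o(N)}$ networks with ${\bf S}={\bf s}+o(1)$. In each of them, use one vertex of the largest SCC as the seed of both $x_1$ and $y_1$. This gives a family of stratified networks with three properties:
\begin{itemize}
\item[(i)] It has at least $\Omega_Ne^{-N\phi-o(N)}$ members.
\item[(ii)] Each member has $o(N)$ defects, and the three densities of its first level tend to ${\bf s}$.
\item[(iii)] No subnetwork induced by a cell has an SCC with more than $(s+o(1))N$ vertices.
\end{itemize}

Given any such family, keep only the members with the most frequent vector $(n_\sigma)$, and pass to a subsequence with a limit profile $\rho$. This profile is consistent, has ${\bf s}(\rho)={\bf s}$, and satisfies $\Phi(\rho)\le\phi$ by Eq.~(\ref{count}). Call a cell {\it open} if $\Gamma_C(\rho)>s$. An open cell has more than $sN$ vertices. We will add levels, preserving (i)--(iii), until no cell is open.

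Fix the states of all vertices and an open cell $C$. Choose $r=o(N)$ as in (L2), with $r\ge4$. Call an internal pairing of $C$ {\it thin} if $|\In(W)|\le sN/3$ whenever $|W|\le r$. A thin cell cannot be split usefully by few seeds. The key point is that thin pairings can be traded for others at only a polynomial cost.

Let ${\cal P}$ be the set of all internal pairings and ${\cal T}$ the set of thin ones. By (L2), $|{\cal T}|\le|{\cal P}|/2$. Join two pairings if they differ by exchanging the partners of two stubs with the same label. The resulting graph on ${\cal P}$ is vertex transitive. Its diameter is at most the number $E=O(N)$ of edges in $C$, because the edges of a target pairing can be installed one at a time. Let $\partial{\cal T}$ be the set of pairings outside ${\cal T}$ that are adjacent to it. Then
\begin{equation}
|{\cal T}|\le2(E+1)\,|\partial{\cal T}| .
\label{iso}
\end{equation}
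This is a form of the isoperimetric inequality of Babai and Szegedy \cite{Babai}. To prove it, pick two independent uniform pairings and a uniform shortest path between them. By symmetry, the path visits any given pairing with probability at most $(E+1)/|{\cal P}|$. With probability at least $|{\cal T}|/(2|{\cal P}|)$ it starts in ${\cal T}$ and ends outside, and then it visits $\partial{\cal T}$.

A pairing in $\partial{\cal T}$ arises from a thin one by replacing two edges. A vertex that reaches $W$ afterwards must previously have reached $W$ or one of the four ends of those edges. Hence, in $\partial{\cal T}$, $|\In(W)|\le2sN/3$ for all $|W|\le r$. In particular, no SCC exceeds $2sN/3$, and some $W$ with $|W|\le r$ satisfies
\begin{equation}
sN/3<|\In(W)|\le2sN/3 .
\label{split}
\end{equation}

By Eq.~(\ref{iso}) there is an $O(N)$-to-one map from ${\cal T}$ to $\partial{\cal T}$. Apply such a map in every thin open cell of every member. No state changes, so (i)--(iii) persist. The modified networks may have a different ${\bf S}$, but this is irrelevant because they are used only for counting.

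Now no open cell is thin. We generate the next level in each open cell as follows, and set all other new bits to zero.

(a) If some $W$ with $|W|\le r$ satisfies Eq.~(\ref{split}), use it as the seed set for $x$. Both resulting cells are smaller than $C$ by at least $sN/3$.

(b) Otherwise, some single vertex $v$ has $|\In(v)|>sN/3$. Indeed, if there were none, we could take a set that violates thinness and add its vertices one at a time until Eq.~(\ref{split}) holds. Choose such a $v$ with $|\In(v)|$ minimal, and use it as the seed for both $x$ and $y$. The two new cells with $X=0$ are smaller than $C$ by at least $sN/3$. The cell with $X=Y=1$ is the SCC of $v$, which cannot be open, by (iii). In the cell with $X=1$ and $Y=0$, every vertex $u$ has $|\In(u)|\le sN/3$, by minimality. If this last cell is open in the next round, case (a) applies to it, whether or not its pairing is replaced.

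Each round adds $o(N)$ defects and preserves (i)--(iii). A cell that is not open is not subdivided and keeps its value of $\Gamma_C$. Every two rounds therefore reduce the size of the largest open cell by at least $sN/3$, and none remains after $2\lceil3/s\rceil$ rounds. The final profile belongs to ${\cal R}(s)$, so $J({\bf s})\le\phi$.

For Eq.~(\ref{main2}), first restrict to the most frequent value of $(S_{in},S_{out})$ and to a subsequence along which it converges. For Eq.~(\ref{main1}), start at depth zero from the networks with $S\le s$ and omit the requirement on the first level.

\subsection{Lower bound}

Let $\rho\in{\cal R}(s)$ and fix a small $\eta>0$. We realize $\rho$ on a {\it main part} of about $(1-\eta)N$ vertices and keep the other vertices as a {\it reserve}.

We first need integer counts that balance exactly. Let $w(\sigma)$ be the vector whose component $\alpha$ is the number of labels $\alpha$ in $\sigma$ minus the number of labels $\bar\alpha$. Since $\sum_\sigma\rho(\sigma)w(\sigma)=0$, a linear form that is nonnegative on all $w(\sigma)$ with $\rho(\sigma)>0$ vanishes on all of them. The cone they generate is therefore a linear space, and finitely many of them generate it.

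We can thus truncate $\rho$ at degree $K$ and restore the balance by adding, to finitely many states, masses that tend to zero as $K\to\infty$. The result lies in a rational polyhedral cone, so its multiple by $(1-\eta)N$ is within bounded distance of an even integer point of that cone. Letting $K\to\infty$ slowly gives balanced counts with $n_\sigma/N\to(1-\eta)\rho(\sigma)$. They use only states with $\rho(\sigma)>0$ and $k\le\ln N$, and they do not exceed the prescribed $N_t$ and $m_c$.

The counts left for the reserve satisfy the same balance and parity relations as the original ones. Any partial pairing of the reserve that does not exceed them can therefore be completed within the reserve. Each edge of the completion contributes a factor $N$ to the number of networks, up to an overall factor $e^{-O(\eta\ln(1/\eta))N}$. As in Eq.~(\ref{count}), we obtain at least
\begin{equation}
\Omega_N\,e^{-N[\Phi(\rho)+O(\eta\ln(1/\eta))+o(1)]}
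\label{lowcount}
\end{equation}
networks with a stratified main part and no defects in it.

Next we check that forgetting the labels loses little. Fix a level $j$. For each exit $h$ with $x_j(h)=1$, Eq.~(\ref{rules}) provides a following exit with $x_j=1$. Select one by a rule that depends only on $\bar h$ and the state of its vertex. Iterating leads to a periodic orbit.

Every label in use has order $N$ stubs. If we expose the pairing along the iteration, a vertex is thus repeated within $N^{1/3}$ steps with probability $O(N^{-1/3}\ln N)$. There are also only $O(N^{2/3})$ orbits longer than $N^{1/3}$. By Markov's inequality, with probability tending to one there are at most $N^{3/4}$ orbits in all, counting every level and both directions.

Mark one stub on each orbit. Then $x_j(h)=1$ exactly when an active walk leads from $h$ to a stub marked for $x_j$, and similarly for $y_j$. The network and the marks determine the stratification level by level. Each network is therefore counted at most $e^{O(N^{3/4}\ln N)}$ times, and Eq.~(\ref{lowcount}) also holds for distinct networks.

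By Eq.~(\ref{mono}), (L1) and Eq.~(\ref{constraint}), we may further require that no SCC of the main part exceeds $((1-\eta)s+o(1))N$. For $\eta<s$ all these networks have $S\le s$. Letting $\eta\to0$ proves Eq.~(\ref{main1}).

Now assume (A) and ${\bf s}(\rho)={\bf s}$. Let ${\cal I}$, ${\cal S}$ and ${\cal O}$ be the regions of the main part with $(X_1,Y_1)=(1,0)$, $(1,1)$ and $(0,1)$. Each orbit of level one is a closed walk, so its SCC contains a cycle. Choose one cycle in each such SCC and call it an {\it anchor}. Every vertex with $X_1=1$ reaches an anchor in ${\cal I}\cup{\cal S}$, and every vertex with $Y_1=1$ is reached from an anchor in ${\cal S}\cup{\cal O}$. For vertices of ${\cal S}$, both anchors lie in ${\cal S}$, by Eq.~(\ref{mono}). All colors along an anchor are recurrent.

By (A), some closed chain of positive entries of $A$ visits every recurrent color. Repeating it, we build in the reserve a cycle of length $\theta N$, called the {\it ring}, where $\theta$ is a small multiple of $\eta$. Vertices at the same position of the chain can be permuted freely. Each edge of the ring thus still contributes a factor of order $\theta N$, and Eq.~(\ref{lowcount}) is unchanged.

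Two disjoint cycles that traverse edges $u\to v$ and $u'\to v'$ with the same exit color can be {\it spliced}, by replacing these edges with $u\to v'$ and $u'\to v$. This preserves all colors and forms a single cycle, so no vertex loses access to another.

Splice every anchor in ${\cal S}$ into the ring. Then ${\cal S}$ and the ring belong to one SCC. If we assign $X_1=Y_1=1$ to the reserve, Eq.~(\ref{mono}) still holds at level one. This SCC is therefore contained in the union of ${\cal S}$ and the reserve, and the SCCs outside that union are unchanged. Thanks to the ring it is the largest one, and $S=s+O(\eta)$. The $O(N^{3/4})$ splices change the count by a factor $e^{o(N)}$. This proves Eq.~(\ref{main2}).

Under (B), also place in the reserve one copy of the finite network of that condition for each anchor in ${\cal I}\cup{\cal O}$. For an anchor in ${\cal I}$, splice the first cycle of its copy with the anchor and the second with the ring. Assign to ${\cal S}$ the vertices of the copy that were reachable from its second cycle, and assign the others to ${\cal I}$. Treat the anchors in ${\cal O}$ in the mirror way.

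Equation~(\ref{mono}) still holds at level one. Within ${\cal I}$ or ${\cal O}$, a copy touches just one SCC of the main part, so it merges none of them and adds only a bounded number of vertices. A vertex of the main part now reaches the largest SCC exactly when $X_1=1$, and is reached from it exactly when $Y_1=1$. Hence ${\bf S}={\bf s}+O(\eta)$, again at a cost $e^{o(N)}$. This proves Eq.~(\ref{main3}).

\subsection{Recovering the typical sizes}

We call an event {\it rare} if its probability decays exponentially in $N$. {\it Assume (A) and fix $\epsilon>0$. If $\Lambda<1$, the event $S>\epsilon$ is rare. If $\Lambda>1$, the event $|{\bf S}-{\bf s}^*|>\epsilon$ is rare.} In the percolated phase, the rate functions in Eqs.~(\ref{main2}) and (\ref{main3}) therefore vanish only at the values of Ref.~\cite{BS}.

The ensemble is generated by permuting the prescribed colors among the stubs of each group and kind, and then pairing uniformly. An exchange of two colors alters two states. An exchange of two partners alters by a bounded amount the number of vertices whose neighborhood of radius $R$ is a given finite tree. By Azuma's inequality, as in Ref.~\cite{BR}, deviations of these frequencies from their tree values are rare. A vertex with a bounded out-component cannot reach a giant SCC, and likewise for in-components. This settles the case $\Lambda<1$. For $\Lambda>1$ it bounds by $s^*+\epsilon$ the total fraction of vertices in giant SCCs, and gives the corresponding upper bounds for their in- and out-components.

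Let $\Lambda>1$, so that $s^*>0$. Call a vertex {\it out-rich} if its neighborhood of radius $R$ is a tree with degrees at most $K$, within which it reaches at least $L$ unexposed exits of recurrent color. Define {\it in-rich} by reversing directions. An infinite walk in the tree eventually uses only recurrent colors, and a supercritical irreducible branching process either dies out or has generation sizes that tend to infinity \cite{Harris}. So for any $L$ we can choose $R$ and $K$ such that, outside a rare event, the densities of out-rich, in-rich and doubly rich vertices exceed $s^*_{in}-\epsilon$, $s^*_{out}-\epsilon$ and $s^*-\epsilon$.

A {\it cut} is a set of vertices that no exit leaves, with at least $\epsilon N$ out-rich vertices inside and at least $\epsilon N$ in-rich vertices outside. We claim that the existence of a cut is rare. Condition on a coloring with nearly typical frequencies, and sample two lists of $n=\delta N$ independent uniform vertices. Let ${\cal E}$ be the event that the first list is out-rich, the second is in-rich, all their neighborhoods are disjoint, and no vertex of the first reaches the second. Each of these neighborhoods meets only a bounded number of other such neighborhoods. For small $\delta$, therefore,
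\begin{equation}
\Prob({\cal E})\ge(\epsilon/2)^{2n}\,\Prob(\mbox{a cut exists}).
\label{cut}
\end{equation}

To bound $\Prob({\cal E})$ from above, expose the neighborhoods and explore from $Ln$ of the available exits. Fix $K_0$ such that $A$, restricted to vertices of degree at most $K_0$, is still irreducible and supercritical on the recurrent colors. Weight the exits by its positive right eigenvector. Pair one available exit at a time. If it lands on a new vertex of degree at most $K_0$, make the other recurrent exits of that vertex available.

For a small constant $\epsilon_0$, and $\delta$ small enough, the total available weight has bounded increments and uniformly positive drift during $\epsilon_0N$ steps. By Azuma's inequality, it stays positive and becomes of order $N$, except with probability $O(e^{-aLn})$. Here $a>0$ does not depend on $L$, $R$, $K$ or $\delta$. By irreducibility, a bounded number of further generations yields order $N$ available exits of a fixed recurrent color $c$, outside a rare event.

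The backward exploration from the second list similarly yields order $N$ entries of color $\bar c$, unless the two lists have already been connected. It is rare for none of these exits and entries to be paired with each other. Hence $\Prob({\cal E})=O(e^{-aLn})$ for small $\delta$. Taking $aL>2\ln(2/\epsilon)$ in Eq.~(\ref{cut}) proves the claim.

Finally, suppose that there is no cut. Order the SCCs so that edges between them point forward, and take the first SCC at which the cumulative number of doubly rich vertices reaches $\epsilon N$. Fewer than $\epsilon N$ of them come later, so this SCC contains at least $(s^*-3\epsilon)N$. No exit leaves the set of vertices that fail to reach it, nor the set of vertices reached from it. For small $\epsilon$, its in-component thus misses fewer than $\epsilon N$ out-rich vertices, and its out-component misses fewer than $\epsilon N$ in-rich vertices. Together with the upper bounds, this gives ${\bf S}={\bf s}^*+O(\epsilon)$.

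\section{Uncorrelated networks}

The depth allowed in ${\cal R}(s)$ diverges as $s\to0$. For uncorrelated purely directed networks, this limit can be computed directly. Take one group, $k_b=0$, and suppose that $k_i\ne k_o$ with positive probability. For a nonincreasing step function $f:[0,1]\to(0,1]$, put
\begin{equation}
Z_{\bf k}[f]=\int_0^1k_i\,\xi^{k_i-1}f(\xi)^{k_o}\,d\xi ,
\end{equation}
with $Z_{\bf k}=1$ when $k_i=0$. {\it The cost of having no giant SCC is $I(0)=\sup_fF[f]$, where}
\begin{equation}
F[f]=\langle k_i\rangle\ln\int_0^1f(\xi)\,d\xi-\big\langle\ln Z_{\bf k}[f]\big\rangle .
\label{shape}
\end{equation}

The proof uses random clocks, a device applied to $k$-cores in Ref.~\cite{JL}. Give each of the $m$ incoming stubs an independent uniform time $\tau_h\in[0,1]$. A vertex is {\it released} at the last time $T_v$ of its incoming stubs, with $T_v=0$ if it has none. Define
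\begin{equation}
Q(\tau)=\sum_vk_o(v)\,{\bf 1}(T_v\le\tau)-\sum_h{\bf 1}(\tau_h\le\tau).
\end{equation}
Fix a set $H$ of outgoing stubs, and pair the incoming stubs in time order. Before each step, select a free outgoing stub: from $H$ if possible, otherwise from a released vertex if possible, and otherwise arbitrarily. In the last case we say that the process {\it stalls}. The next incoming stub is uniform among those left, so the resulting network is uniform.

Let $\lambda(\tau)=\sum_l\lambda_l{\bf 1}(\tau>\tau_l)$ be a finite sum with $\lambda_l\ge0$. The numbers of incoming and outgoing stubs agree, so
\begin{equation}
\sum_l\lambda_lQ(\tau_l)=\sum_h\lambda(\tau_h)-\sum_vk_o(v)\lambda(T_v).
\end{equation}
Set $\omega=\int_0^1e^{\lambda}$, $\xi(\tau)=\omega^{-1}\int_0^\tau e^{\lambda}$ and $f(\xi(\tau))=e^{-\lambda(\tau)}$. Then $\int f=1/\omega$, and every admissible $f$ arises in this way, up to its values at finitely many points. A vertex contributes a factor $\omega^{k_i}Z_{\bf k}[f]$ to the exponential moment, whence
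\begin{equation}
\psi(\lambda)\equiv\lim_{N\to\infty}\frac1N\ln{\rm E}\,e^{\sum_l\lambda_lQ(\tau_l)}=-F[f].
\label{psi}
\end{equation}

For the upper bound on the probability, suppose that $S\le\epsilon$. Take a spanning tree of each SCC, ignoring directions. Deleting all other edges internal to the SCCs leaves no cycle. The probability that $S\le\epsilon$ and that more than $\delta N$ edges are deleted is at most $3^m(2\epsilon'/\delta)^{\delta N/2}$. To see this, choose the outgoing stubs of the tree edges and of $\delta N$ other edges, and expose the tree edges first. Each of the next $\delta N/2$ stubs must land in its own tree, which has at most $\epsilon'N$ stubs, while at least $\delta N/2$ stubs are free. The exponential rate of this bound diverges as $\epsilon\to0$.

It remains to consider networks that become acyclic when the edges of a set $H$ with $|H|\le\delta N$ are deleted. There are $e^{O(\delta\ln(1/\delta))N}$ choices of $H$. With this $H$, the process cannot stall. If it did, every vertex with a free incoming stub would receive an edge outside $H$ from another such vertex, and these edges would contain a cycle. Hence $Q\ge-\delta N$ at all times. By Eq.~(\ref{psi}) and Markov's inequality, this has probability at most $e^{-N(F[f]-\delta\sum_l\lambda_l-o(1))}$. Letting $\epsilon\to0$ and then $\delta\to0$ gives $I(0)\ge F[f]$.

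For the lower bound, assume that $F^*=\sup_fF[f]$ is finite, and take $\tau_l=l/L$ for $0\le l<L$. The limit $\psi$ is finite and differentiable on all of $\mathbb{R}^L$, because a vertex contributes at most $k$ to $|Q|$. By the G\"artner--Ellis theorem \cite{DZ}, the vector $Q(\tau_l)/N$ then obeys a large deviation principle whose rate is the Legendre transform $\psi^*$. Convex duality gives
\begin{equation}
\inf_{z\ge0}\psi^*(z)=-\inf_{\lambda\ge0}\psi(\lambda)\le F^* .
\end{equation}
So all the $Q(\tau_l)$ exceed $-\delta N$ with probability at least $e^{-NF^*-o(N)}$. The probability that some interval of the grid contains more than $\delta N$ clocks is at most $2^mL^{1-\delta N}$, which is negligible in comparison for large $L$. Therefore, for every $\delta>0$,
\begin{equation}
\Prob\big(\min_\tau Q(\tau)\ge-2\delta N\big)\ge e^{-NF^*-o(N)} .
\label{ballot}
\end{equation}

Set aside a fraction $\eta$ of the vertices of each degree. Let $U$ consist of those with $k_o>k_i$, and $V$ of the others. By our assumption on the degrees, $U$ has a surplus of order $\eta N$ outgoing stubs. Let $H$ be the set of all outgoing stubs of $U$. Require that the incoming stubs of $U$ come first and those of $V$ last. This has probability $e^{-O(\eta\ln(1/\eta))N}$ and is independent of the relative order of the other stubs.

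Apply Eq.~(\ref{ballot}) to the vertices outside $U\cup V$, with $2\delta N$ smaller than the surplus. On this event, the process does not stall before it reaches $V$. The set $U$ receives edges only from itself, and a vertex outside $U\cup V$ receives edges only from $U$ and from vertices released earlier. All cycles are thus confined to $U$ or to $V$, so $S\le\eta+o(1)$. Letting $\eta\to0$ gives $I(0)\le F^*$ and completes the proof.

The classical threshold has a geometric meaning in Eq.~(\ref{shape}). The full square $f=1$ gives $F=0$. If $\langle k_ik_o\rangle$ is finite, removing a small square of side $\epsilon$ from its upper right corner gives $F=\epsilon^2(\langle k_ik_o\rangle-\langle k_i\rangle)+o(\epsilon^2)$. The leading term is positive precisely under the percolation condition of Refs.~\cite{NSW,DMS}.

\section{An exactly solvable relay network}

Suppose that a fraction $p\in(0,1)$ of the vertices are relays, with $k_i=k_o=d\ge2$. The rest are equally divided between sources, with a single outgoing stub, and sinks, with a single incoming stub. Then $\langle k_i\rangle=pd+(1-p)/2$ and $\Lambda=pd^2/\langle k_i\rangle<d$. The threshold is $p_c=1/(2d^2-2d+1)$.

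Only relays contribute to the second term of Eq.~(\ref{shape}). For them, $Z$ is the integral of $d^2(\xi\zeta)^{d-1}$ over the region $0\le\zeta\le f(\xi)$. At fixed area, this integral is smallest when the region is a sublevel set of $\xi\zeta$. The optimal shape is therefore a hyperbola, $f(\xi)=\min(1,e^{-\ell}/\xi)$, which step functions approximate uniformly. It has area $e^{-\ell}(1+\ell)$ and $Z=e^{-d\ell}(1+d\ell)$, so that
\begin{equation}
F=\langle k_i\rangle[\ln(1+\ell)-\ell]-p[\ln(1+d\ell)-d\ell].
\end{equation}

The derivative with respect to $\ell$ is $\langle k_i\rangle\ell\,[\Lambda/(1+d\ell)-1/(1+\ell)]$. For $\Lambda\le1$ the maximum is at $\ell=0$, and $I(0)=0$. For $\Lambda>1$ it is at $\ell=(\Lambda-1)/(d-\Lambda)$, and
\begin{equation}
I(0)=(\langle k_i\rangle-p)\ln\frac{d-1}{d-\Lambda}-p\ln\Lambda-\frac{\langle k_i\rangle(\Lambda-1)}{d}.
\end{equation}
Just above the threshold, $I(0)\simeq\langle k_i\rangle(\Lambda-1)^3/[6(d-1)^2]$. As $p\to1$, the cost diverges as $(d-1)\ln[1/(1-p)]$.

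\section{Conclusions}

We have extended the percolation theory of correlated networks with directed and bidirectional edges from the typical sizes of the giant components to their joint rate function. The equations of Ref.~\cite{BS} enter twice. They give the unique zero of the rate function, and, applied to each cell of a stratification, they give the constraint that prevents a larger SCC from forming. For uncorrelated purely directed networks, the cost of suppressing the giant SCC altogether is given by the limit shape problem of Eq.~(\ref{shape}).

The results concern pairings in which loops and multiple edges are allowed, and correlations described by finitely many groups. We have not treated simple graphs, infinitely many groups, or the joint law of the three sizes when condition (B) fails. We have also not classified the minimizers of Eq.~(\ref{J}), whose changes with $s$ would locate any singularities of the rate function.

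\begin{thebibliography}{99}
\bibitem{Broder} A. Broder {\it et al.}, Comput. Netw. {\bf 33}, 309 (2000).
\bibitem{MR} M. Molloy and B. Reed, Combin. Probab. Comput. {\bf 7}, 295 (1998).
\bibitem{NSW} M. E. J. Newman, S. H. Strogatz, and D. J. Watts, Phys. Rev. E {\bf 64}, 026118 (2001).
\bibitem{DMS} S. N. Dorogovtsev, J. F. F. Mendes, and A. N. Samukhin, Phys. Rev. E {\bf 64}, 025101(R) (2001).
\bibitem{BS} M. Bogu\~n\'a and M. \'A. Serrano, Phys. Rev. E {\bf 72}, 016106 (2005).
\bibitem{Meyers} L. A. Meyers, M. E. J. Newman, and B. Pourbohloul, J. Theor. Biol. {\bf 240}, 400 (2006).
\bibitem{Allard} A. Allard, L. H\'ebert-Dufresne, J.-G. Young, and L. J. Dub\'e, Phys. Rev. E {\bf 92}, 062807 (2015).
\bibitem{BS26} M. Bogu\~n\'a and M. \'A. Serrano, arXiv:2611.20717.
\bibitem{CF} C. Cooper and A. Frieze, Combin. Probab. Comput. {\bf 13}, 319 (2004).
\bibitem{CP} X. S. Cai and G. Perarnau, arXiv:2004.04998.
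\bibitem{BGJ} M. Bloznelis, F. G\"otze, and J. Jaworski, J. Appl. Probab. {\bf 49}, 601 (2012).
\bibitem{GM} D. Gamarnik and S. Misra, arXiv:1306.0597.
\bibitem{Maitra} N. Maitra, arXiv:2607.16911.
\bibitem{HP} R. van der Hofstad and M. Pandey, arXiv:2403.02137.
\bibitem{OConnell} N. O'Connell, Probab. Theory Relat. Fields {\bf 110}, 277 (1998).
\bibitem{AKLP} L. Andreis, W. K\"onig, H. Langhammer, and R. I. A. Patterson, Probab. Theory Relat. Fields {\bf 186}, 521 (2023).
\bibitem{BR} B. Bollob\'as and O. Riordan, J. Combin. Theory Ser. B {\bf 113}, 236 (2015).
\bibitem{BBDW} S. Bhamidi, A. Budhiraja, P. Dupuis, and R. Wu, arXiv:1912.04714.
\bibitem{Bradde} S. Bradde and G. Bianconi, arXiv:0901.3225.
\bibitem{Bianconi} G. Bianconi, Phys. Rev. E {\bf 97}, 022314 (2018).
\bibitem{Dovgal} S. Dovgal, \'E. de Panafieu, D. Ralaivaosaona, V. Rasendrahasina, and S. Wagner, arXiv:2009.12127.
\bibitem{KN} B. Karrer and M. E. J. Newman, Phys. Rev. E {\bf 80}, 046110 (2009).
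\bibitem{BC} C. Bordenave and P. Caputo, Probab. Theory Relat. Fields {\bf 163}, 149 (2015).
\bibitem{Babai} L. Babai and M. Szegedy, Combin. Probab. Comput. {\bf 1}, 1 (1992).
\bibitem{Harris} T. E. Harris, {\it The Theory of Branching Processes} (Springer, Berlin, 1963).
\bibitem{JL} S. Janson and M. J. Luczak, Random Struct. Algorithms {\bf 30}, 50 (2007).
\bibitem{DZ} A. Dembo and O. Zeitouni, {\it Large Deviations Techniques and Applications}, 2nd ed. (Springer, New York, 1998).
\end{thebibliography}

\end{document}
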